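# A short proof that short loops have bounded and positive density in interacting loop soups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forien, Quattropani, Quitmann and Taggi proved that, in an interacting random walk loop soup, loops of any fixed even length have positive density, and that this density is bounded uniformly in the inverse temperature. We give a short proof directly from the definition of the model. The upper bound comes from applying one counting identity twice. It holds on every graph and for every interaction through the local times, and it replaces a constant exponential in the loop length by a bounded one. We also find the best constant.

## 1. The theorem

### The model

Let $G=(V,E)$ be a finite simple graph. A *loop* of length $|\ell|=k\ge2$ is a walk $\ell=(x_0,\dots,x_k)$ with $x_k=x_0$. Its *root* is $x_0$, and its *local time* is the vector $n(\ell)$ with entries
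$$n_x(\ell)=\#\{0\le j<k:\ x_j=x\}.$$
A *configuration* is a sequence $\omega=(\ell_1,\dots,\ell_r)$ of $r\ge0$ loops. Its local time is $n(\omega)=\sum_i n(\ell_i)$.

Fix $\beta,N>0$ and a weight function $U:\mathbb N_0\to[0,\infty)$, and write $\theta=N/2$. The loop soup is the probability measure
$$
\mathbb P(\omega)=\frac{w(\omega)\,\Phi(n(\omega))}{\mathcal Z},\qquad
w(\omega)=\frac1{r!}\prod_{i=1}^r\frac{\theta}{|\ell_i|},\qquad
\Phi(n)=\prod_{x\in V}\beta^{n_x}U(n_x).
$$
As in [1], the empty configuration has weight one, so $U(0)=1$. Multiplying $U$ by a constant does not change $\mathbb P$. The function $U$ is *fast decaying* if, for some $M$, we have $U(m)\le \frac Mm U(m-1)$ for all $m\ge1$. The *density of loops of length $k$* is
$$\rho(k)=\frac1{|V|}\,\mathbb E\,\#\{i:|\ell_i|=k\}.$$

### What was known

The central result of Forien, Quattropani, Quitmann and Taggi is the following. Numbering and constants refer to the arXiv version of their paper.

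**Coexistence theorem** ([1, Theorem 1.2]). *Let $U$ be fast decaying and strictly positive, and let $k\ge 2$ be even. There are $c_1=c_1(k,\Delta,N)<\infty$ and $c_2=c_2(k,\Delta,\beta,N,U)>0$ such that*
$$c_2\le\rho(k)\le c_1$$
*on every finite connected bipartite graph of maximal degree $\Delta\ge1$.*

Thus short loops coexist with the macroscopic loops that Quitmann and Taggi [2] found at large $\beta$, and their density stays bounded as $\beta\to\infty$.

The proof in [1] is the only one I know of. It gives
$$c_1=N\big(\Delta^2\max\{e^{N/2},2e/N\}\big)^{k/2}.$$
For the upper bound, it replaces a loop by loops of length two and passes to a random path model through an equivalence theorem from [2]. It then proves a conditional independence property and a stochastic domination for fixed points of Ewens permutations. For the lower bound, it estimates local time moments by a surgery on links and pairings, and then inserts a loop.

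### What is new

**Theorem 1.**

**(a)** *On every finite simple graph, for every $k\ge2$,*
$$\rho(k)\le\frac12\max\Big\{1,\frac Nk\Big\}.$$
*This remains true if $\Phi$ is replaced by any nonnegative function of the local time for which $0<\mathcal Z<\infty$.*

**(b)** *Let $U$ be strictly positive and fast decaying with constant $M$. Suppose that all degrees lie between $1$ and $\Delta$, and put $R=2(1+\Delta)(8\Delta\beta M+N)$. For every even $k\ge 2$,*
$$\rho(k)\ge\frac{N\beta^k}{4k}\,\min_{0\le m\le R}\Big(\frac{U(m+k/2)}{U(m)}\Big)^2>0.$$

Theorem 1 contains the coexistence theorem. Its whole proof is Section 2, which uses only counting and the inequalities of Jensen and Markov. It needs no second model, random permutations, symmetry factors of unrooted loops, or bipartiteness.

Two observations shorten the argument. For (a), the concatenation of two loops at a vertex is injective once the length of the first is fixed. For (b), we insert a loop as in [1], but since $\rho(k)$ is a spatial average, it suffices to bound the *total* local time.

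The rest of the paper is not needed for Theorem 1. Section 3 finds the best constant in (a), which is $N/(2k)$ for $N\ge2$ and even $k$. The appendix gives short proofs of the other two theorems of [1].

## 2. Proof of Theorem 1

### 2.1 Removing a loop

Let $L_x$ be the set of loops rooted at $x$, and let $L_{x,k}$ be the set of those of length $k$. For $n\in\mathbb Z^V$ put
$$Z(n)=\sum_{\omega:\,n(\omega)=n}w(\omega).$$
This is a finite sum, and it is zero if $n$ has a negative entry.

Let $f\ge0$ be a function on loops. The $r$ loops of a configuration play symmetric roles, and $r/r!=1/(r-1)!$. Hence
$$
\sum_{\omega:\,n(\omega)=n}w(\omega)\sum_i f(\ell_i)=\theta\sum_{\ell}\frac{f(\ell)}{|\ell|}\,Z(n-n(\ell)).\tag{1}
$$

A cyclic shift by $j$ steps maps the loops of length $k$ with $x_j=x$ bijectively onto $L_{x,k}$. So, if $f$ is invariant under cyclic shifts,
$$
\sum_\ell\frac{n_x(\ell)}{|\ell|}f(\ell)=\sum_{\ell\in L_x}f(\ell).\tag{2}
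$$
The local time $n(\ell)$ is also shift invariant. For such $f$, (1) and (2) therefore give
$$
\sum_{\omega:\,n(\omega)=n}w(\omega)\sum_i n_x(\ell_i)f(\ell_i)=\theta\sum_{\ell\in L_x}f(\ell)\,Z(n-n(\ell)).\tag{3}
$$
In particular, with $f=1$,
$$
n_xZ(n)=\theta\sum_{\ell\in L_x}Z(n-n(\ell))\qquad\text{for all }n\in\mathbb Z^V.\tag{4}
$$

### 2.2 The upper bound

Let $X_x=\sum_i n_x(\ell_i)\mathbf 1\{|\ell_i|=k\}$ be the number of visits to $x$ by loops of length $k$, and put $K=\max\{\theta,k/2\}$. Since $\sum_xX_x=k\,\#\{i:|\ell_i|=k\}$, it suffices to show that $\mathbb E X_x\le K$.

We prove this conditionally on $n(\omega)=n$. We may assume $n_x\ge1$, as otherwise $X_x=0$. The conditional law is $w(\omega)/Z(n)$, whatever $\Phi$ is. By (3),
$$
\mathbb E[X_x\mid n]=\frac{\theta}{Z(n)}\sum_{\ell\in L_{x,k}}Z(n-n(\ell)).\tag{5}
$$

A loop $\ell\in L_{x,k}$, followed either by nothing or by a loop $\ell'\in L_x$, is a loop in $L_x$. The pieces are recovered by cutting at time $k$, so all these loops are distinct. Keep only these loops in (4), and then apply (4) again to the sum over $\ell'$:
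$$
\begin{aligned}
n_xZ(n)&\ge\sum_{\ell\in L_{x,k}}\Big(\theta Z(n-n(\ell))+\theta\sum_{\ell'\in L_x}Z\big(n-n(\ell)-n(\ell')\big)\Big)\\
&=\sum_{\ell\in L_{x,k}}\big(\theta+n_x-n_x(\ell)\big)\,Z(n-n(\ell)).
\end{aligned}\tag{6}
$$

If $Z(n-n(\ell))\neq0$, then $j=n_x(\ell)$ satisfies $j\le n_x$. Also $j\le k/2$, because a loop never visits $x$ at two consecutive times. Therefore
$$K(\theta+n_x-j)\ \ge\ j\theta+\theta(n_x-j)\ =\ \theta n_x.$$
Multiplying (6) by $K/(n_xZ(n))$ and comparing with (5) gives $\mathbb E[X_x\mid n]\le K$. This proves (a). ∎

### 2.3 The lower bound

**The total length is of order $|V|$.** Let $T=\sum_i|\ell_i|=\sum_x n_x$. Fast decay gives $U(m)\le M^m/m!$, and hence
$$\beta^mU(m)\le e^{4\Delta\beta M}(4\Delta)^{-m}.$$
There are at most $|V|\Delta^j$ loops of length $j$. Summing the exponential series in the number of loops, we get
$$
\sum_\omega w(\omega)\Phi(n(\omega))\,2^{T(\omega)}
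\le e^{4\Delta\beta M|V|}\exp\Big(\theta\sum_\ell\frac{(2\Delta)^{-|\ell|}}{|\ell|}\Big)
\le e^{(4\Delta\beta M+\theta)|V|}.
$$
In particular $\mathcal Z$ is finite. Since $\mathcal Z\ge1$, the right side also bounds $\mathbb E\,2^T$. Jensen's inequality and $\log 2>1/2$ give
$$\mathbb E T\le(8\Delta\beta M+N)|V|.$$

Choose a neighbour $x'$ of each vertex $x$. Each vertex is chosen at most $\Delta$ times, so $\sum_x(n_x+n_{x'})\le(1+\Delta)T$. By Markov's inequality,
$$
\sum_{x\in V}\mathbb P(n_x+n_{x'}\le R)\ \ge\ |V|-\frac{(1+\Delta)\,\mathbb ET}{R}\ \ge\ \frac{|V|}2.\tag{7}
$$

**Inserting a loop.** Take $f=\mathbf 1\{|\ell|=k\}$ in (1), multiply by $\Phi(n)/\mathcal Z$, and sum over $n$. After shifting $n$ by $n(\ell)$, this reads
$$
|V|\rho(k)=\frac\theta k\sum_{|\ell|=k}\mathbb E\,\frac{\Phi(n(\omega)+n(\ell))}{\Phi(n(\omega))}.
$$
Keep only the $|V|$ loops $(x,x',x,x',\dots,x)$, which are distinct because their roots are. For such a loop the ratio equals $g(n_x)g(n_{x'})$, where
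$$g(m)=\beta^{k/2}\,\frac{U(m+k/2)}{U(m)}.$$
By (7), $\rho(k)\ge\frac{\theta}{2k}\min_{0\le m\le R}g(m)^2$. This proves (b). ∎

## 3. Complements

### The best constant

Put $h_0=1$ and $h_m=\theta(\theta+1)\cdots(\theta+m-1)/m!$.

**Proposition 2.** *In the setting of Theorem 1(a),*
$$
\rho(k)\le\frac N{2k}\quad\text{if }N\ge2,\qquad\qquad \rho(k)\le\frac{N}{2k\,h_{\lfloor k/2\rfloor}}\quad\text{if }N<2 .
$$
*For even $k$, no smaller constant depending only on $k$ and $N$ is valid, even under the hypotheses of the coexistence theorem.*

*Proof.* Call $e\in L_x$ an *excursion* if $n_x(e)=1$. Every loop in $L_x$ is, in exactly one way, an excursion followed by nothing or by a loop in $L_x$. So the computation (6), with excursions in place of $L_{x,k}$, is an equality:
$$n_xZ(n)=(\theta+n_x-1)\sum_e Z(n-n(e)).$$
Put $W(n)=Z(n)/h_{n_x}$, with $W(n)=0$ if $n$ has a negative entry. Since $mh_m=(\theta+m-1)h_{m-1}$, we obtain
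$$\sum_eW(n-n(e))=W(n)\,\mathbf 1\{n_x\ge1\}.$$

Let $L_{x,0}$ consist of the walk of length zero at $x$. Splitting off the first excursion, we find by induction on $k$, for all $n$ at once, that
$$\sum_{\ell\in L_{x,k}}W(n-n(\ell))\le W(n).$$
For $m=n_x\ge1$, formula (5) now gives
$$
\mathbb E[X_x\mid n]\le\theta\max_{1\le j\le\min\{m,k/2\}}\frac{h_{m-j}}{h_m},
\qquad\text{where}\quad \frac{h_{m-j}}{h_m}=\prod_{i=m-j+1}^m\frac{i}{i+\theta-1}.
$$
If $\theta\ge1$, each factor is at most one. If $\theta<1$, the factors exceed one and decrease in $i$, so the product is at most $1/h_{\lfloor k/2\rfloor}$. Summing over $x$ proves both bounds.

For sharpness, let $G$ be a single edge. There is one excursion, so $W(m,m)=1$ and $Z(m,m)=h_m$. Conditionally on $n=(m,m)$ with $m\ge k/2$, the density is $\theta h_{m-k/2}/(kh_m)$ by (5). This conditional law is a limit of admissible soups: take $U(j)=1/j!$ for $j\ne m$, and let $U(m)\to\infty$. Now choose $m=k/2$ if $N<2$, and let $m\to\infty$ if $N\ge2$. ∎

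These bounds do not control $\sum_k k\rho(k)$. They therefore do not answer the question raised in [1] about the total local time of microscopic loops.

### A lower bound uniform in $\beta$

The weight function of the spin $O(N)$ model is
$$U_N(m)=\frac{\Gamma(\theta)}{2^m\,\Gamma(m+\theta)},\qquad\text{so that}\qquad \frac{U_N(m+1)}{U_N(m)}=\frac1{2m+N}.$$
It is fast decaying with $M=\max\{1/2,1/N\}$. Theorem 1(b) gives
$$\rho(k)\ge\frac N{4k}\Big(\frac{\beta}{2R+k+N}\Big)^k.$$
Since $R$ is affine in $\beta$, for this model $c_2$ can also be chosen independently of $\beta\ge1$.

### Sources of the ingredients

Identity (1) is the Mecke formula for Poisson processes, in elementary form. Recursion (4) is a multivariate version of the standard recursion for the ideal Bose gas [3]. Up to factorials, $Z(n)$ is a $\theta$-permanent in the sense of Vere-Jones [4]; see [5]. The numbers $m!\,h_m$ are the normalising constants of the Ewens distribution, whose role at a single vertex of the soup was identified in [1]. No result from these papers was used above.

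## Appendix. The other two theorems of [1]

The proofs below keep the overall strategy of [1] and shorten its execution.

Let $x\ne y$ be vertices of a finite subgraph of $\mathbb Z^d$, and let $D=\|x-y\|_1$. Let $p$ be the probability that some loop visits both $x$ and $y$. Constants do not depend on the subgraph or on $x,y$. We remove prefactors by the following observation:

$(*)$ If $p\le q<1$ and $p\le C\delta$, then $p\le q^{1-t}C^t\delta^t\le\delta^t$ for some $t=t(q,C)\in(0,1)$.

### The shift of the critical point

**Theorem A** ([1, Theorem 1.1]). *Let $U$ be fast decaying, with $U\le U(0)=1$ and $U(m+m')\le U(m)U(m')$. There is $\beta_0>1/(2d)$ such that, for all $\beta<\beta_0$ and $N>0$, we have $p\le e^{-cD}$ for some $c>0$.*

*Proof.* Let $a_k$ be the sum of $\prod_zU(n_z(\gamma))$ over all $k$-step walks $\gamma$ from the origin of $\mathbb Z^d$, with visits counted at times $0,\dots,k-1$. Then $a_k\le(2d)^k$ and $a_{k+l}\le a_ka_l$.

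Choose $m$ with $U(m)<1$. A walk going back and forth along one edge shows that $a_{2m}<(2d)^{2m}$. Hence $a_k\le C\mu^k$ for some $\mu\in(0,2d)$. Put $\beta_0=1/\mu$.

Let $B$ be the set of loops that visit both $x$ and $y$. Split each configuration into its loops in $B$ and the others. Using $\Phi(n+n')\le\Phi(n)\Phi(n')$ and summing over the loops in $B$, we get
$$\mathcal Z\le(1-p)\,\mathcal Z\,e^{\lambda},\qquad \lambda=\theta\sum_{\ell\in B}\frac{\Phi(n(\ell))}{|\ell|}.$$
Since $n_x\ge1$ on $B$, identity (2) gives
$$\lambda\le\theta\sum_{k\ge D}\beta^ka_k\le C'(\beta\mu)^D.$$
So $p\le1-e^{-\lambda}$ is at most both $1-e^{-C'}$ and $C'(\beta\mu)^D$. Apply $(*)$. ∎

### Polynomial decay in two dimensions

**Theorem B** ([1, Theorem 1.3]). *Let $d=2$, let $N\ge2$ be an integer, and let $U=U_N$. Then $p\le(1+D)^{-c}$ for some $c=c(\beta,N)>0$.*

We derive the Brydges–Fröhlich–Spencer representation [6] and then use the complex rotation of McBryan and Spencer [7]. For $N\ge3$, exponential decay of spin correlations has recently been obtained by much longer arguments; see [8] and the work cited there.

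*Proof.* **Step 1: spins.** For $s\in\mathbb R^V$ and $\phi\in(\mathbb R^N)^V$ put
$$H_s(\phi)=\sum_{uv\in E}s_us_v\,\phi_u\cdot\phi_v,\qquad F(\phi)=\phi_x^1\phi_x^2\phi_y^1\phi_y^2 .$$
Let $Q$ be the matrix with entries $s_us_v\mathbf 1\{uv\in E\}$. Write $s^{2n}=\prod_us_u^{2n_u}$ and $Y(\omega)=\sum_in_x(\ell_i)n_y(\ell_i)$.

Let the $\phi_u$ be independent standard Gaussian vectors, with expectation $\mathbf E$. For small $s$,
$$
\mathbf E\,e^{H_s}=\det(I-Q)^{-\theta}=\exp\Big(\theta\sum_\ell\frac{s^{2n(\ell)}}{|\ell|}\Big)=\sum_\omega w(\omega)s^{2n(\omega)}.
$$
A walk from $x$ to $y$ followed by a walk from $y$ to $x$ is a loop in $L_x$ with a marked visit to $y$. Hence $\big((I-Q)^{-1}_{xy}\big)^2=\sum_{\ell\in L_x}n_y(\ell)s^{2n(\ell)}$. By (3) with $f=n_y$,
$$
\mathbf E\,Fe^{H_s}=\big((I-Q)^{-1}_{xy}\big)^2\det(I-Q)^{-\theta}=\frac1\theta\sum_\omega w(\omega)Y(\omega)s^{2n(\omega)}.
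$$

The directions $S_u=\phi_u/|\phi_u|$ are uniform and independent of the norms, and $\mathbf E|\phi_u|^{2m}=1/U_N(m)$. The coefficient of $\prod_u s_u^{j_u}$ in $e^{H_s(\phi)}$ is homogeneous of degree $j_u$ in $\phi_u$. The factor $F$ adds two to the degrees at $x$ and $y$. Put $\Pi=(2n_x+N)(2n_y+N)$. Comparing coefficients gives
$$
\mathbf E\,e^{H_s(S)}=\sum_\omega w(\omega)\prod_us_u^{2n_u}U_N(n_u),
$$
$$
\mathbf E\,F(S)e^{H_s(S)}=\frac1\theta\sum_\omega w(\omega)\,\frac Y\Pi\,\prod_us_u^{2n_u}U_N(n_u).
$$
These identities hold for all $s$, because the left sides are entire functions of $s$.

Let $\langle\cdot\rangle$ denote the expectation for unit spins with density proportional to $\exp(\beta\sum_{uv\in E}S_u\cdot S_v)$. First take $s\equiv\sqrt\beta$, and then multiply one coordinate $s_z$ by $t$. This gives
$$
\mathbb E\,\frac Y\Pi=\theta\langle F\rangle,\qquad
\mathbb E\,t^{2n_z}=\Big\langle\exp\Big((t-1)\beta\sum_{u\sim z}S_z\cdot S_u\Big)\Big\rangle .
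$$
The choice $t=0$ gives $p\le1-\mathbb P(n_x=0)\le1-e^{-4\beta}$. The choice $t=2$ gives $\mathbb E\,4^{n_z}\le e^{4\beta}$, so $\mathbb E\,\Pi\le C$. Since $p=\mathbb P(Y\ge1)$, the Cauchy–Schwarz inequality yields
$$p^2\le\mathbb E[\Pi]\;\mathbb E[Y/\Pi]\le C\theta\langle F\rangle.$$
By $(*)$, it remains to show that $\langle F\rangle\le(1+D)^{-\varepsilon}$ for some $\varepsilon>0$.

**Step 2: rotation.** Write $S_u^1+iS_u^2=r_ue^{i\psi_u}$, and condition on the other coordinates of all spins. The angles then have density proportional to $\exp\sum_{uv\in E}J_{uv}\cos(\psi_u-\psi_v)$, where $J_{uv}=\beta r_ur_v\in[0,\beta]$. Moreover,
$$F=\tfrac18r_x^2r_y^2\big[\cos2(\psi_x-\psi_y)-\cos2(\psi_x+\psi_y)\big].$$
The second cosine has mean zero by rotation invariance.

For the first, shift the contours by $\psi_u\mapsto\psi_u+ib_u$, with $b_u$ real. This is allowed because the integrand is entire and periodic. Since $\operatorname{Re}\cos(\psi+ib)\le\cos\psi+\cosh b-1$, the conditional mean of $e^{2i(\psi_x-\psi_y)}$ has modulus at most
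$$\exp\Big(-2(b_x-b_y)+\beta\sum_{uv\in E}\big(\cosh(b_u-b_v)-1\big)\Big).$$

Take
$$\varepsilon=\frac1{1+8\beta},\qquad b_u=\varepsilon\max\Big\{0,\ \log\frac{1+D}{1+\|u-x\|_1}\Big\}.$$
At most $8j$ edges join the vertices at distances $j-1$ and $j$ from $x$. Also $\cosh t-1\le t^2$ for $|t|\le1$. So the sum over edges is at most
$$\sum_{j=1}^D8j\,\varepsilon^2\log^2(1+1/j)\le8\varepsilon^2\sum_{j=1}^D\log(1+1/j)=8\varepsilon^2\log(1+D).$$
Hence $\langle F\rangle\le(1+D)^{-2\varepsilon+8\beta\varepsilon^2}\le(1+D)^{-\varepsilon}$. ∎
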